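\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}

\begin{document}

\title{A short proof of the optimal bounds for T-singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rana and Urz\'ua found optimal bounds for the T-singularity of a non-rational stable surface with one singular point. We give a short proof of their theorem. The classification of exceptional divisors used in earlier proofs is replaced by the nefness of one explicit adjoint divisor. Optimality is checked on three surfaces given by equations.
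\end{abstract}

\maketitle

\section{Introduction} \label{intro}

The moduli space of surfaces of general type is compactified by the stable surfaces of Koll\'ar and Shepherd-Barron \cite{KSB88}. By Alexeev's theorem \cite{A94}, those with a given $K^2$ form a bounded family, and one would like explicit bounds for their singularities. The first singularities to consider are the quotient singularities with a $\Q$-Gorenstein smoothing, called T-singularities. Apart from the Du Val points, they are the cyclic quotients $\frac{1}{dn^2}(1,dna-1)$, where $d\geq 1$ and $0<a<n$ are coprime.

Throughout, $W$ is a normal complex projective surface with $K_W$ ample, whose only singular point is $\frac{1}{dn^2}(1,dna-1)$ with $n>1$. We have morphisms
$$ \xymatrix{  & X  \ar[ld]_{\pi} \ar[rd]^{\phi} &  \\ S &  & W}$$
where $\phi$ is the minimal resolution and $S$ is a minimal model of $X$. The exceptional curves of $\phi$ form a chain $C=C_1+\ldots+C_r$ of smooth rational curves, called a T-chain.

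For $d=1$ and $S$ of general type, Lee \cite{L99} bounded $r$ by $400(K_W^2)^4$, and Rana \cite{R17} treated the case $K_W^2-K_S^2=1$. Evans and Smith \cite{ES20} obtained $r\leq 4K_W^2+7$ for $d=1$ and $p_g>0$ by symplectic methods. The optimal result is the main theorem of Rana and Urz\'ua \cite[Theorem 1.1]{RU19}, which we reprove here.

\begin{theorem} \label{main}
According to the Kodaira dimension of $S$, we have
\[
r-d \leq
\begin{cases}
4K_W^2 & \text{if } \kappa(S)=0,\\
4K_W^2-2 & \text{if } \kappa(S)=1,\\
4(K_W^2-K_S^2)-4 & \text{if } \kappa(S)=2 \text{ and } K_W^2-K_S^2>1,\\
1 & \text{if } \kappa(S)=2 \text{ and } K_W^2-K_S^2\leq 1.
\end{cases}
\]
Each of the four bounds is attained.
\end{theorem}

The proof in \cite{RU19} rests on two case analyses. The first classifies the total transforms $E_i$ of the points blown up by $\pi$ which satisfy $E_i\cdot C=1$. These are a priori arbitrary non-reduced trees sharing components with $C$. An analysis of this kind is also the core of \cite{ES20}, and of the extensions to other cyclic quotient singularities \cite{T21} and to several T-singularities \cite{FRU23}. The second goes through the T-chains which come close to the bound.

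We need neither. Let $D$ be what remains of $C$ after removing the string of $(-2)$-curves at its end. Then $2K_X+D$ can be negative only on a $(-1)$-curve joining that string to $D$. If there is such a curve, we contract it together with the string, and $2K+D$ becomes nef (Proposition \ref{nef}). Nefness is tested on irreducible curves, so the trees $E_i$ never have to be described. Intersecting with the effective divisor $K_X-\pi^*K_S$ gives the basic inequality. Its error term is controlled by the canonical degree of one cycle of curves and by the self-intersection of $C_r$ (Lemma \ref{delta}).

The basic inequality (Corollary \ref{basic}) and the plan of comparing its error term with $r-d$ come from \cite{RU19}, which builds on \cite{R17}. The two positions of the $(-1)$-curve in Lemma \ref{curveF} are the ``long diagrams'' of \cite{RU19}. The use of $2K+D$ is borrowed from the study of rational plane curves; see Kumar and Murthy \cite{KM83}, and especially Palka's minimal models of pairs $(X,\frac12D)$ \cite{P19}.

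The bounds are proved in Section \ref{bounding}, and their optimality in Section \ref{optimal}. We use only standard surface theory \cite{BHPV04} and the description of T-chains in \cite{KSB88}. The other results of \cite{RU19}, on rational $W$ and on the classification of the equality cases, are not discussed.

\section{Bounding} \label{bounding}

We assume $\kappa(S)\geq 0$, so that $K_S$ is nef. Let $m$ be the number of blow-ups in $\pi$. The divisor $E=K_X-\pi^*K_S$ is effective, and its support is the exceptional locus of $\pi$. We put
$$\ell=r-d, \qquad \Delta=K_W^2-K_S^2, \qquad \lambda=\pi^*K_S\cdot C\geq 0.$$

Let $b_j=-C_j^2\geq2$. By \cite[Proposition 3.11]{KSB88}, the string $[b_1,\ldots,b_r]$ is obtained from $[4]$ (if $d=1$), or from $[3,2,\ldots,2,3]$ with $d$ entries (if $d\geq2$), by $\ell$ operations
$$[c_1,\ldots,c_p]\mapsto[2,c_1,\ldots,c_{p-1},c_p+1] \quad\text{or}\quad [c_1+1,c_2,\ldots,c_p,2].$$
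We may therefore orient the chain so that $b_r\geq3$. Let $s\geq0$ be the number of $2$'s with which it begins. Induction on $\ell$ gives
\begin{equation} \label{chain}
K_X\cdot C=\sum_{j=1}^r(b_j-2)=\ell+2,\qquad s\leq \ell,\qquad s\leq b_r-2.
\end{equation}

Write $H=\phi^*K_W=K_X+B$, where $B=\sum\beta_jC_j$ and $0<\beta_j<1$. The divisor $H$ has degree zero on the $C_j$, and positive degree on all other irreducible curves. For a singularity $\frac1N(1,q)$, the two end coefficients are $1-\frac{1+q}{N}$ and $1-\frac{1+q'}{N}$, where $0<q'<N$ is the inverse of $q$ modulo $N$. Here $q'=dn(n-a)-1$, and so
\begin{equation} \label{ends}
\beta_1+\beta_r=1.
\end{equation}
By adjunction $(K_X+C)\cdot B=-\beta_1-\beta_r=-1$, while $C\cdot B=-K_X\cdot C=-\ell-2$. Hence $K_X\cdot B=\ell+1$, and $K_W^2=K_X\cdot H$ yields
\begin{equation} \label{m}
\Delta=\ell+1-m.
\end{equation}

Since $K_S$ is nef, every composition of blow-downs $\sigma\colon X\to Y$ of $(-1)$-curves gives a factorization $\pi=\rho\circ\sigma$, with $\rho\colon Y\to S$ a morphism.

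\begin{lemma} \label{curves}
Let $\sigma\colon X\to Y$ be such a composition, possibly trivial, and let $Z\subset Y$ be a reduced connected curve.
\begin{itemize}
\item[1.] We have $K_Y\cdot Z\geq-1$. If $\rho(Z)$ is not a point, then $K_Y\cdot Z\geq\rho^*K_S\cdot Z\geq0$.
\item[2.] If $Z$ is irreducible, $Z\not\subset\sigma_*C$ and $K_Y\cdot Z<0$, then $Z$ is a $(-1)$-curve and $Z\cdot\sigma_*C\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part 1 is clear if $Y=S$. Otherwise let $\tau\colon Y\to Y'$ be the first blow-down in $\rho$, with exceptional curve $G$. If $Z=G$, we are done. If not, then $G\cdot Z\geq0$ because $Z$ is reduced and connected, and so
$$K_Y\cdot Z=K_{Y'}\cdot\tau_*Z+G\cdot Z\geq K_{Y'}\cdot\tau_*Z.$$
The curve $\tau_*Z$ is reduced and connected, and we conclude by induction.

In part 2, the curve $Z$ is contracted by $\rho$ by part 1, so $Z^2<0$ and $Z$ is a $(-1)$-curve. Its strict transform is not in $C$. Therefore
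$$0<H\cdot\sigma^*Z=(K_Y+\sigma_*B)\cdot Z\leq-1+\sigma_*C\cdot Z. \qedhere$$
\end{proof}

\begin{lemma} \label{lambda}
If $\kappa(S)\geq1$, then $\lambda\geq1$.
\end{lemma}

\begin{proof}
Suppose $\lambda=0$. Then $X\neq S$ by \eqref{chain}, so $E$ contains a $(-1)$-curve and $H\cdot E>0$. The divisor $E+B=H-\pi^*K_S$ is orthogonal to $\pi^*K_S$, and its square is $H\cdot(E+B)=H\cdot E>0$. As $K_S^2\geq0$, the Hodge index theorem gives $K_S\equiv0$, that is, $\kappa(S)=0$.
\end{proof}

We now split the chain as $C=A+D$, where
$$A=C_1+\ldots+C_s,\qquad D=C_{s+1}+\ldots+C_r.$$
Both ends of $D$ have $b_j\geq3$. If $D$ is irreducible, then $b_r=\ell+4\geq4$ by \eqref{chain}. Thus adjunction gives
\begin{equation} \label{onD}
(2K_X+D)\cdot C_j=b_j-4+(D-C_j)\cdot C_j\geq0\qquad\text{for all } j>s.
\end{equation}

\begin{lemma} \label{curveF}
If $2K_X+D$ is not nef, then there is a $(-1)$-curve $F$ with $F\cdot A=F\cdot D=1$. It meets $A$ in $C_1$ or in $C_s$, and it does not meet both $C_1$ and $C_r$.
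\end{lemma}

\begin{proof}
Let $F$ be an irreducible curve with $(2K_X+D)\cdot F<0$. By \eqref{onD} it is not in $D$, so $K_X\cdot F<0$, and it is not in $A$ either. By Lemma \ref{curves} it is a $(-1)$-curve with $F\cdot C\geq2$. But $F\cdot D\leq1$, so $F\cdot A\geq1$. Blowing down $F$ turns $A$ into a reduced connected curve of canonical degree $-F\cdot A$. So Lemma \ref{curves} gives $F\cdot A=1$, and then $F\cdot D=1$.

If $F$ met $C_j$ with $1<j<s$, then blowing down $F$ and $C_j$ would turn $C_{j-1}+C_{j+1}$ into a connected curve of canonical degree $-2$, against the same lemma (compare \cite[Lemma 9.1]{ES20}). If $F$ met $C_1$ and $C_r$, then \eqref{ends} would give $H\cdot F=0$.
\end{proof}

\begin{notation} \label{notation}
If $2K_X+D$ is nef, we set $\delta=0$. Otherwise we fix $F$ as in Lemma \ref{curveF} and use the following notation.
\begin{itemize}
\item[1.] $C_k$ is the component of $D$ which meets $F$.
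\item[2.] $\sigma\colon X\to Y$ blows down $F$ and then, one after another, the $s$ curves of $A$, starting from the end which meets $F$.
\item[3.] For $0\leq i\leq s$, the divisor $F_i$ is the sum of $F$ and the first $i$ curves of $A$ in this order. These are the total transforms of the points blown up by $\sigma$, so $K_X=\sigma^*K_Y+F_0+\ldots+F_s$.
\item[4.] $\delta$ is the least $i$ such that $C_s\subset F_i$.
\end{itemize}
\end{notation}

When $\delta>0$, Lemma \ref{curveF} leaves two possibilities:
\begin{equation} \label{two}
F \text{ meets } C_1,\ \ \delta=s \ \text{ and } \ k<r; \qquad\text{or}\qquad \delta=1<s.
\end{equation}
The divisor $F_i$ meets $D$ at the point $F\cap C_k$, and for $i\geq\delta$ also at the point $C_s\cap C_{s+1}$. In particular
\begin{equation} \label{FD}
F_i\cdot D=1\ \text{ for } i<\delta,\qquad F_i\cdot D=2\ \text{ for } i\geq\delta.
\end{equation}

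\begin{proposition} \label{nef}
The divisor $P=2K_X+D-\sum_{0\leq i<\delta}F_i$ is nef.
\end{proposition}

\begin{proof}
We may assume $\delta>0$. Put $D_Y=\sigma_*D=\sigma_*C$. Any divisor $L$ on $X$ satisfies $\sigma^*\sigma_*L=L+\sum_i(L\cdot F_i)F_i$. So \eqref{FD} and $K_X\cdot F_i=-1$ give
$$\sigma^*(2K_Y+D_Y)=P,\qquad \sigma^*(K_Y+D_Y)=K_X+D+\sum_{i=\delta}^sF_i.$$
We must show that $(2K_Y+D_Y)\cdot G\geq0$ for every irreducible curve $G\subset Y$. For $G\not\subset D_Y$ this follows from part 2 of Lemma \ref{curves}. For $G=\sigma(C_j)$ with $j>s$ and $j\neq k$ it follows from \eqref{onD}, because $C_j$ is disjoint from the $F_i$ with $i<\delta$.

Finally let $G=\sigma(C_k)$. As $K_Y\cdot G\geq-1$, it suffices to show $(K_Y+D_Y)\cdot G\geq1$. If $k<r$, then $C_k$ meets three other components of $C+F=D+F_s$, and so
$$(K_Y+D_Y)\cdot G=(K_X+C+F)\cdot C_k+\sum_{i=\delta}^{s-1}F_i\cdot C_k\geq1.$$
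If $k=r$, the first term on the right is $0$. But then $\delta<s$ by \eqref{two}, and $F_\delta\cdot C_k\geq1$.
\end{proof}

\begin{corollary} \label{basic}
We have $\ell\leq2\Delta+\delta-\lambda$.
\end{corollary}

\begin{proof}
For $j\leq s$ we have $K_X\cdot C_j=0$, hence $\pi^*K_S\cdot C_j=0$ by Lemma \ref{curves}. Thus $D\cdot E=C\cdot E=\ell+2-\lambda$. Also $K_X\cdot E=-m$ and $F_i\cdot E=-1$. Since $E$ is effective, Proposition \ref{nef} and \eqref{m} give
$$0\leq P\cdot E=-2m+(\ell+2-\lambda)+\delta=2\Delta+\delta-\lambda-\ell. \qedhere$$
\end{proof}

It remains to bound $\delta$. Recall that a birational morphism from a smooth surface to a normal surface with at most rational singularities contracts no curve of positive arithmetic genus \cite{Ar66}.

\begin{lemma} \label{delta}
Assume $\delta>0$.
\begin{itemize}
\item[1.] We have $\ell\geq2\delta$.
\item[2.] If $\kappa(S)=2$ and $\lambda=1$, then $m\geq2\delta+1$.
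\end{itemize}
\end{lemma}

\begin{proof}
If $\delta=1<s$, then $\ell\geq s\geq2$ and $m\geq s+1\geq3$. So by \eqref{two} we may assume that $F$ meets $C_1$, $\delta=s$ and $k<r$. Put $Z=C_{s+1}+\ldots+C_k$. The curve $F+A+Z$ is a cycle, so it has arithmetic genus $1$.

1. The morphism $\pi$ cannot contract this cycle, so $\rho$ does not contract $\sigma_*Z$. We have $F_i\cdot Z=1$ for $i<s$, and $F_s\cdot Z=2$. Since $C_r\not\subset Z$, \eqref{chain} gives $K_X\cdot Z\leq\ell+2-s$. By Lemma \ref{curves},
$$0\leq K_Y\cdot\sigma_*Z=K_X\cdot Z-(s+2)\leq\ell-2s.$$

2. The canonical model $S_{\rm can}$ has only Du Val singularities, and $X\to S_{\rm can}$ contracts exactly the curves orthogonal to $\pi^*K_S$. It contracts $F$ and $A$ but not the whole cycle, so $\pi^*K_S\cdot Z\geq1$. As $\lambda=1$, it contracts $C_r$. Hence, on each surface between $Y$ and $S$, the image of $C_r$ is a point or a smooth rational curve. Therefore each blow-down raises its self-intersection by at most $1$.

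On $Y$ this self-intersection is $-b_r\leq-s-2$, because $C_r$ is disjoint from $F+A$. The curve must either become a $(-1)$-curve, or end as a $(-2)$-curve in $S$. So $\rho$ consists of at least $s$ blow-downs. Together with the $s+1$ blow-downs of $\sigma$, this gives $m\geq2s+1$.
\end{proof}

\begin{theorem} \label{final}
We have $\ell\leq4\Delta-2\lambda$. If $\kappa(S)=2$ and $\lambda=1$, then $\ell\leq3\Delta-2$.
\end{theorem}

\begin{proof}
Substituting $\delta\leq\ell/2$ in Corollary \ref{basic} gives the first inequality. For the second, Corollary \ref{basic} reads $\ell\leq2\Delta+\delta-1$, so we only need $\delta\leq\Delta-1$. If $\delta=0$, this follows from $\ell\geq0$. If $\delta>0$, it follows from Lemma \ref{delta} and \eqref{m}, which give
$$2\delta+1\leq m=\ell+1-\Delta\leq\Delta+\delta. \qedhere$$
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{main}]
If $\kappa(S)$ is $0$ or $1$, then $\Delta=K_W^2$, and we apply the first inequality of Theorem \ref{final}, with $\lambda\geq1$ when $\kappa(S)=1$ (Lemma \ref{lambda}). If $\kappa(S)=2$, then either $\lambda\geq2$ and $\ell\leq4\Delta-4$, or $\lambda=1$ and $\ell\leq3\Delta-2$. Both numbers are at most $4\Delta-4$ when $\Delta\geq2$, and at most $1$ when $\Delta\leq1$.
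\end{proof}

\section{Optimal surfaces} \label{optimal}

The four configurations of curves below are taken from \cite[Section 3]{RU19}. We realize them by equations, and use a single surface for both examples of general type. For a T-chain $C$ on a smooth surface $X$, the divisor $B=\sum\beta_jC_j$ is determined by the equations $(K_X+B)\cdot C_j=0$. We write $\beta=(\beta_1,\ldots,\beta_r)$.

\begin{lemma} \label{ample}
Let $S$ be a smooth projective surface with $K_S$ nef, let $\pi\colon X\to S$ be a composition of $m$ blow-ups, and let $C\subset X$ be a T-chain with $K_S^2-m+r-d+1>0$. Assume that
\begin{itemize}
\item[(a)] every $\pi$-exceptional curve $F\not\subset C$ is a $(-1)$-curve with $B\cdot F>1$, and
\item[(b)] every irreducible curve in $S$ of canonical degree $0$ meets $\pi(C)$.
\end{itemize}
Then $C$ contracts to the only singular point of a normal projective surface $W$ with $K_W$ ample and $K_W^2=K_S^2-m+r-d+1$.
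\end{lemma}

\begin{proof}
The contraction exists and is projective by Artin's criterion \cite[Theorem 2.3]{Ar62}. The value of $K_W^2$ is \eqref{m}, whose proof did not use ampleness. By the Nakai--Moishezon criterion, we need $(K_X+B)\cdot G>0$ for each irreducible curve $G\not\subset C$. If $G$ is $\pi$-exceptional, this is (a). Otherwise the three terms of
$$(K_X+B)\cdot G=\pi^*K_S\cdot G+E\cdot G+B\cdot G$$
are nonnegative. If they all vanished, then $\pi(G)$ would have canonical degree $0$ and be disjoint from $\pi(C)$, against (b).
\end{proof}

Let $\Gamma$ be a rational curve whose only singularity is a node. To \emph{blow up its node $j$ times} means to blow up the node and then, $j-1$ more times, the point where one fixed branch of $\Gamma$ meets the newest exceptional curve. This makes $\Gamma$ smooth and lowers $\Gamma^2$ by $j+3$. The first $j-1$ exceptional curves form a chain of $(-2)$-curves attached to $\Gamma$ at one end. The last is a $(-1)$-curve which joins the other end to $\Gamma$, or meets $\Gamma$ twice if $j=1$. All the T-chains below have $d=1$.

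\subsection{Case $\kappa(S)=0$} \label{k0}

For $e=2,3$, let $S_e\to\P^1$ be the Weierstrass fibration
$$y^2=x^3+x^2+t^{6e}-1$$
with fundamental line bundle $\O_{\P^1}(e)$. Its affine part is smooth because $x^3+x^2-1$ has simple roots, and its fibre at infinity is the smooth curve $y^2=x^3+1$. So $S_e$ is smooth, and all fibres are irreducible. The canonical class is $e-2$ times a fibre, and the zero section $\Sigma$ has $\Sigma^2=-e$. The fibres $\Gamma_\pm$ over $t=\pm1$ are nodal. Every curve in $S_e$ meets $\Gamma_+\cup\Sigma$, so (b) holds whenever $\pi(C)$ contains these two curves.

Take the K3 surface $S=S_2$. Blow up the node of $\Gamma_+$ three times, and the node of $\Gamma_-$ once. The two new $(-2)$-curves, followed by $\Gamma_+$, $\Sigma$ and $\Gamma_-$, form the T-chain
$$[2,2,6,2,4],\qquad\beta=\tfrac1{10}(3,6,9,8,7).$$
The two $(-1)$-curves have $B\cdot F=\frac{12}{10}$ and $\frac{14}{10}$. As $m=4$, Lemma \ref{ample} gives $W$ with $K_W^2=1$ and $r-d=4=4K_W^2$.

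\subsection{Case $\kappa(S)=1$} \label{k1}

Take $S=S_3$, and blow up the node of $\Gamma_+$ twice. The new $(-2)$-curve, $\Gamma_+$ and $\Sigma$ form the T-chain
$$[2,5,3],\qquad\beta=\tfrac15(2,4,3).$$
The $(-1)$-curve has $B\cdot F=\frac65$. As $m=2$, we get $W$ with $K_W^2=1$ and $r-d=2=4K_W^2-2$.

\subsection{Case $\kappa(S)=2$} \label{k2}

In $\P(1,1,2,5)$, with coordinates $u,t,x,y$, let $V$ be the surface of degree $10$
$$y^2=x^2\big((x-u^2)^2(x+u^2)+tu^5\big)+c_1t^4u^6+c_2t^{10},$$
where $c_1,c_2\in\C$ are general. It avoids the two singular points of the ambient space, and it is smooth along $u=0$. In the chart $u=1$, Bertini's theorem confines its singularities to the points $t=y=0$, $x\in\{0,1,-1\}$. At $x=\pm1$ the derivative in $t$ is nonzero. At the origin the equation is $y^2-gx^2=ht^4$ with $g$ and $h$ units. Factoring the left side, it becomes $\xi\eta=t^4$ in analytic coordinates $\xi,\eta,t$. So the only singularity of $V$ is an $A_3$ point. By adjunction $K_V=\O_V(1)$ is ample and $K_V^2=1$.

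The minimal resolution $S$ of $V$ is thus a minimal surface of general type with $K_S^2=1$. Its only curves of canonical degree $0$ are the three $(-2)$-curves $\Gamma_1,\Gamma_2,\Gamma_3$ of the exceptional chain. The canonical curve $t=0$ of $V$ has equation $y^2=x^2(x-u^2)^2(x+u^2)$, so it is irreducible and rational, with two nodes. One of them is the $A_3$ point, where the branches are the $\xi$-axis and the $\eta$-axis. Hence its strict transform $\Gamma\subset S$ has one node, meets each of $\Gamma_1$ and $\Gamma_3$ transversally once, and misses $\Gamma_2$. From $K_S\cdot\Gamma=1$ we get $\Gamma^2=-1$. Condition (b) holds whenever $\pi(C)$ contains $\Gamma\cup\Gamma_1$.

First blow up the node of $\Gamma$ once. Then $\Gamma_1$ and $\Gamma$ form the T-chain
$$[2,5],\qquad\beta=\tfrac13(1,2),$$
and the $(-1)$-curve has $B\cdot F=\frac43$. As $m=1$, we get $W$ with $K_W^2-K_S^2=1$ and $r-d=1$.

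Alternatively, blow up the node of $\Gamma$ twice, and the point $\Gamma\cap\Gamma_3$ once. The new $(-2)$-curve, followed by $\Gamma,\Gamma_1,\Gamma_2,\Gamma_3$, gives the T-chain
$$[2,7,2,2,3],\qquad\beta=\tfrac19(4,8,7,6,5).$$
The two $(-1)$-curves have $B\cdot F=\frac{12}9$ and $\frac{13}9$. As $m=3$, we get $W$ with $K_W^2-K_S^2=2$ and $r-d=4=4(K_W^2-K_S^2)-4$. This completes the proof of Theorem \ref{main}.

\end{document}
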